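\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ut}{\hat U_t}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Ad}{\mathop{\rm Ad}}
\newcommand{\qn}[1]{\langle #1\rangle}

\begin{document}
\title{\normalsize\bf INTEGRABLE REPRESENTATIONS OF SYMMETRIZABLE\\
QUANTUM AFFINE SUPERALGEBRAS\\ WITHOUT THE CASIMIR OPERATOR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given of R. B. Zhang's theorem, which lists
the irreducible integrable highest weight modules of a symmetrizable quantum
affine superalgebra and identifies them as deformations of the classical ones.
The classical theory behind earlier proofs (the invariant form, the Casimir
operator and the Gabber--Kac theorem) is replaced by one induction, based on
two commutator computations.

{\bf Running title}: Integrable representations without the Casimir operator
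\end{abstract}

\noindent{\bf I. Introduction}\medskip

Quantum affine superalgebras occur as symmetries of supersymmetric integrable
models, and their highest weight modules serve as spaces of states. To compute
with these modules one needs to know that quantization does not change their
weight multiplicities. For the symmetrizable affine superalgebras of Kac
\cite{Kac}, this is the main theorem of Zhang \cite{Zhang}: the irreducible
integrable highest weight modules of the quantum superalgebra are labelled by
the same weights as the classical ones, and are deformations of them.

Zhang's proof follows Lusztig \cite{Lusztig}. One shows that the quantum module
is integrable, reduces it modulo the deformation parameter, and quotes the fact
that a classical integrable highest weight module is irreducible. The difficulty
lies in the quoted fact. Its standard proof constructs an invariant form on the
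superalgebra, builds the Casimir operator from dual bases of the root spaces,
and shows that this operator commutes with the action. Moreover, the reduced
module is at first only a module over the superalgebra defined by the Serre
relations, whose form is not yet known to be nondegenerate. So the theorem of
Gabber and Kac \cite{GK}, in its graded version, has to be proved as well. For
ordinary algebras these steps are Theorems 2.2, 2.6, 9.11 and Corollary 10.4 of
\cite{Book}.

This is the shortest earlier route known to us. Benkart, Kang and Melville
\cite{BKM} extend it to Borcherds superalgebras. Clark, Hill and Wang \cite{CHW}
develop a quantum Casimir operator, and rely on \cite{BKM} for the characters.
Quantization functors handle arbitrary highest weights, for ordinary Kac--Moody
algebras \cite{EK} and for finite dimensional superalgebras \cite{Geer}, at a
much greater cost. The recent extension of the Gabber--Kac theorem to
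nonsymmetrizable Lie algebras \cite{CSY} starts from Kac's unitarity theorem,
and so presupposes the Casimir operator.

The purpose of this note is to prove Zhang's theorem with none of this
machinery. We keep Lusztig's reduction, and prove the classical fact directly.
To each vector $x$ we attach a tensor $z$ whose bracket is an explicit multiple
of $x$. If $x$ is singular, induction gives $z=0$, while integrability makes the
multiple nonzero. No invariant form on the superalgebra, Verma module embedding,
PBW theorem or Weyl group is needed. The Gabber--Kac theorem comes out of the
same induction.

The ingredients have a history. The tensor $z$ is essentially Drinfeld's
standard cobracket \cite{Drinfeld}. It is known to exist before the Serre
relations are imposed \cite[\S2.2]{EK}, and Schechtman and Varchenko \cite{SV}
use it on free Lie algebras and their Verma modules. That the bracket of the
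cobracket is a derivation is a familiar property of Lie bialgebras. The scalar
which results, and the inequality it obeys, are those of \cite{Kac, GK}. Treating
a highest weight vector as one more generator is also an old device. What we have
not seen elsewhere is their combination into an induction that makes the form
and the Casimir operator unnecessary. The other result of \cite{Zhang}, on
Bose--Fermi transmutation, is a separate matter and is not treated here; see
\cite{CFLW, XZ}.

The note is organized as follows. Section II fixes the definitions and records
two elementary computations. Section III contains the new argument. In section IV
we construct the quantum modules and prove the theorem. The computations in
sections II and IV are standard \cite{Lusztig, Zhang}, and are written out so
that no result has to be quoted.

\bigskip\noindent{\bf II. Quantum Affine Superalgebras}\medskip

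Let $I=\{0,1,\dots,n\}$ and $\Theta\subset I$. Put $[i]=1$ for $i\in\Theta$ and
$[i]=0$ otherwise. Let $H^*$ be a finite dimensional complex vector space with a
nondegenerate symmetric form, containing linearly independent vectors $\alpha_i$,
$i\in I$, with $(\alpha_i,\alpha_i)>0$. We assume that the numbers
$a_{ij}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$, $i\ne j$, are nonpositive
integers, and are even when $i\in\Theta$. Nothing else about $A=(a_{ij})$ is used;
in particular it need not be affine. The Cartan subalgebra $H$ is a copy of $H^*$,
with elements $h_\gamma$, $\gamma\in H^*$, and $h_i=h_{\alpha_i}$. In the affine
case it is spanned by the $h_i$ and the usual derivation $d$.

Set $R=\C[[t]]$, $q=e^t$, $k_i=q^{h_i}$ and $\qn{x}=(q^x-q^{-x})/(q-q^{-1})$.
We write $[x]$ for the parity of $x$, and $[\ ,\ \}$ for the graded commutator.
The $t$-adically complete superalgebra $\Ut$ is generated by the even commuting
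elements $h_\gamma$ and by elements $e_i,f_i$ of parity $[i]$, with relations
\begin{gather}
[h_\gamma,e_j]=(\gamma,\alpha_j)e_j,\qquad
[h_\gamma,f_j]=-(\gamma,\alpha_j)f_j,\qquad
[e_i,f_j\}=\delta_{ij}\qn{h_i},\label{rel}\\
(\Ad e_i)^{1-a_{ij}}(e_j)=(\Ad f_i)^{1-a_{ij}}(f_j)=0,\qquad i\ne j,
\label{serre}
\end{gather}
where
\[
\Ad e_i(x)=e_ix-(-1)^{[i][x]}k_ixk_i^{-1}e_i,\qquad
\Ad f_i(x)=f_ix-(-1)^{[i][x]}k_i^{-1}xk_if_i .
\]
The generators $e_i$ of \cite{Zhang} differ from ours by units of $R$. At $t=0$
the relations define a Lie superalgebra $g=g(A,\Theta)$, with
$[e_i,f_j\}=\delta_{ij}h_i$ and $U(g)=\Ut/t\Ut$. We shall see that $g$ is the
superalgebra of \cite{Kac}. The substitution
\begin{equation}\label{omega}
e_i\mapsto f_i,\qquad f_i\mapsto(-1)^{[i]}e_i,\qquad h_\gamma\mapsto-h_\gamma
\end{equation}
preserves (\ref{rel}), and exchanges the two kinds of elements in (\ref{serre})
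up to sign.

Our modules are direct sums of weight spaces $M_\mu$, $\mu\in H^*$, on which
$h_\gamma$ acts by $(\gamma,\mu)$. Their submodules are then direct sums of weight
spaces too. The completed algebra acts on the $t$-adic completion of such a sum,
but we work with the sum itself. A vector is {\em singular} if every $e_i$
annihilates it. A {\em highest weight module} is one generated by a nonzero even
singular weight vector $v$; it is spanned by the vectors
$f_{i_1}\cdots f_{i_p}v$. It is {\em integrable} if the $e_i$ and $f_i$ act
locally nilpotently, which for the $e_i$ is automatic. Since $tM$ is always a
submodule, irreducibility over $R$ has to be understood after inverting $t$. Thus
a highest weight $\Ut$ module $M$ is {\em irreducible} if it is torsion free and
each nonzero submodule contains $t^rM$ for some $r$.

The next two computations hold both over $R$ and at $t=0$. Fix $i$, and put
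$a=(\alpha_i,\alpha_i)$, $s=(-1)^{[i]}$. If $e_iw=0$ and $h_iw=lw$, then
(\ref{rel}) gives
\begin{equation}\label{rankone}
e_if_i^{m+1}w=c_{m+1}(l)f_i^mw,\qquad
c_0(l)=0,\quad c_{m+1}(l)=s\,c_m(l)+\qn{l-ma}.
\end{equation}
The solution of the recursion is
\[
c_{m+1}(l)=\frac{s^mq^{l}-q^{ma-l}}{q-q^{-1}}\sum_{r=0}^m s^rq^{-ra}.
\]
At $t=0$ it equals $(m+1)(l-ma/2)$ if $s=1$. If $s=-1$, it equals $l-ma/2$ for
even $m$ and $-(m+1)a/2$ for odd $m$. In both settings, therefore,
\begin{equation}\label{zero}
c_{m+1}(l)=0\quad\Longleftrightarrow\quad 2l=ma\ \mbox{ and }\ s^m=1 .
\end{equation}
Taking $m$ maximal with $f_i^mw\ne0$, we obtain the following.\medskip

\noindent(A) {\em Let $w\ne0$ be a singular vector of weight $\Lambda$ in a
$g$ module or a torsion free $\Ut$ module. If every $f_i$ acts nilpotently on
$w$, then}
\begin{equation}\label{dom}
\frac{2(\Lambda,\alpha_i)}{(\alpha_i,\alpha_i)}\in\Z_+\quad(i\in I),\qquad
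\frac{2(\Lambda,\alpha_i)}{(\alpha_i,\alpha_i)}\in2\Z_+\quad(i\in\Theta).
\end{equation}

Now fix also $j\ne i$, and put $b=(\alpha_i,\alpha_j)$ and
$s_m=s^m(-1)^{[i][j]}$. The elements $u_m=(\Ad f_i)^m(f_j)$ satisfy
\begin{equation}\label{um}
u_0=f_j,\qquad u_{m+1}=f_iu_m-s_mq^{b+ma}u_mf_i .
\end{equation}
Hence $f_i^rf_j$ is a linear combination of the $u_mf_i^{r-m}$, $0\le m\le r$.
By (\ref{serre}) only $m\le-a_{ij}$ contributes, so in any module
\begin{equation}\label{nil}
f_i^rw=0\quad\Longrightarrow\quad f_i^{r-a_{ij}}f_jw=0 .
\end{equation}
The vectors on which $f_i$ acts nilpotently thus form a subspace stable under
all the $f_j$.

Let $n_-\subset g$ be the subalgebra generated by the $f_j$. In the adjoint
module $f_i$ acts nilpotently on each $f_j$, by (\ref{serre}) and
$[f_i,[f_i,f_i\}\}=0$. It therefore acts locally nilpotently on $n_-$.

\bigskip\noindent{\bf III. Singular Vectors at the Classical Level}\medskip

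In this section $t=0$. We prove the following two assertions together.\medskip

\noindent(B) {\em Let $W$ be an integrable highest weight $g$ module, generated
by $v$. Then every singular vector of $W$ is a multiple of $v$, so $W$ is
irreducible. Also, $n_-$ has no nonzero singular vector for the adjoint
action.}\medskip

Let $\Lambda$ be the weight of $v$. Form the Lie superalgebra $L=g\ltimes W$, in
which $W$ is an abelian ideal. We regard $v$ as an extra generator by setting
\[
J=I\cup\{*\},\qquad f_*=v,\qquad \alpha_*=-\Lambda,\qquad
h_*=h_{\alpha_*},\qquad [*]=0 .
\]
Then each $f_j$ has weight $-\alpha_j$, and $[e_i,f_j\}=\delta_{ij}h_i$ for
$i\in I$, $j\in J$. The $f_j$ generate $N=n_-\oplus W$.

Grade $L$ by $\Z^J$, giving $f_j$, $e_i$ and $H$ the degrees $\varepsilon_j$,
$-\varepsilon_i$ and $0$, where the $\varepsilon_j$ are the unit vectors. We only
consider degrees $\nu$ with $\nu_*\le1$. For such a degree write
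\[
|\nu|=\sum_{j\in J}\nu_j,\qquad \gamma=\sum_{j\in J}\nu_j\alpha_j,\qquad
\kappa(\nu)=(\gamma,\gamma)-\sum_{j\in J}\nu_j(\alpha_j,\alpha_j).
\]
The space $N_\nu$ has weight $-\gamma$. It lies in $n_-$ if $\nu_*=0$, and in $W$
if $\nu_*=1$.

The superalgebra $L$ acts on $L\otimes L$ by
\[
x\cdot(y\otimes y')=[x,y\}\otimes y'+(-1)^{[x][y]}y\otimes[x,y'\}.
\]
The bracket $B(y\otimes y')=[y,y'\}$ commutes with this action, by the Jacobi
identity. In the Lie superalgebra $L\ltimes(L\otimes L)$, with $L\otimes L$ an
abelian ideal, define
\[
\hat e_i=e_i+h_i\otimes e_i\quad(i\in I),\qquad
\hat f_j=f_j-f_j\otimes h_j\quad(j\in J).
\]
The added terms are suggested by the terms of order $t$ in the
co-multiplication $e_i\mapsto e_i\otimes1+k_i\otimes e_i$,
$f_i\mapsto f_i\otimes k_i^{-1}+1\otimes f_i$. Let $\hat N_\nu$ be the span of the
nested brackets $[\hat f_{j_1},[\hat f_{j_2},\dots,\hat f_{j_p}\}\dots\}$ of degree
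$\nu$. Projection to $L$ maps $\hat N_\nu$ onto $N_\nu$.

Our first computation shows that every $\hat x\in\hat N_\nu$ has the form
\begin{equation}\label{shape}
\hat x=x-x\otimes h_\gamma+z,\qquad x\in N_\nu,\quad z\in N\otimes N,\quad
B(z)=\kappa(\nu)\,x .
\end{equation}
This holds for $\hat f_j$, with $z=0$. Suppose it holds for $\hat x$, and put
$x'=[f_j,x\}$, $\sigma=(-1)^{[j][x]}$. Then
\begin{align*}
[\hat f_j,\hat x\}
&=x'-f_j\cdot(x\otimes h_\gamma)+f_j\cdot z+\sigma\,x\cdot(f_j\otimes h_j)\\
&=x'-x'\otimes h_{\gamma+\alpha_j}
 +\Big(f_j\cdot z+(\alpha_j,\gamma)(f_j\otimes x-\sigma\,x\otimes f_j)\Big).
\end{align*}
The map $B$ sends the last term to
$\big(\kappa(\nu)+2(\alpha_j,\gamma)\big)x'=\kappa(\nu+\varepsilon_j)\,x'$. This
proves (\ref{shape}).

For the second computation put $y=[e_i,x\}$ and $\sigma=(-1)^{[i][x]}$. We have
\begin{align*}
e_i\cdot(x\otimes h_\gamma)&=y\otimes h_\gamma-\sigma(\gamma,\alpha_i)\,x\otimes e_i,\\
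\sigma\,x\cdot(h_i\otimes e_i)&=\sigma(\alpha_i,\gamma)\,x\otimes e_i-h_i\otimes y .
\end{align*}
Both expressions enter $[\hat e_i,\hat x\}$ with a minus sign. As the form on
$H^*$ is symmetric, the terms in $x\otimes e_i$ cancel, leaving
\begin{equation}\label{raise}
[\hat e_i,\hat x\}=y-y\otimes h_\gamma+h_i\otimes y+e_i\cdot z .
\end{equation}
In particular $[\hat e_i,\hat f_j\}=\delta_{ij}h_i$. Each $\hat f_j$ is a weight
vector, so the Jacobi identity gives
$[\hat e_i,\hat N_\nu\}\subset\hat N_{\nu-\varepsilon_i}$ for $|\nu|\ge2$.

We now show, by induction on $|\nu|\ge2$, that
\begin{equation}\label{claim}
\hat x\in\hat N_\nu\ \mbox{ and }\ x\mbox{ singular (possibly zero)}
\quad\Longrightarrow\quad\hat x=0 .
\end{equation}
For $1\le|\nu'|<|\nu|$ we may use two facts:
\begin{itemize}
\item[(i)] the projection $\hat N_{\nu'}\to N_{\nu'}$ is injective;
\item[(ii)] if $\nu'_*=0$, then $N_{\nu'}$ has no nonzero singular vector.
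\end{itemize}
For $|\nu'|\ge2$ both follow from the induction hypothesis. For $|\nu'|=1$, (i) is
clear, and (ii) holds because $[e_i,f_i\}=0$ would force $h_i=0$ and then $f_i=0$.

Let $x$ be singular. The element $[\hat e_i,\hat x\}$ lies in
$\hat N_{\nu-\varepsilon_i}$ and projects to $y=0$, so it vanishes by (i).
Equation (\ref{raise}) then says that $e_i\cdot z=0$ for all $i\in I$.

Suppose that $z\ne0$. Its components lie in spaces $N_{\nu'}\otimes N_{\nu''}$
with $\nu'+\nu''=\nu$ and $|\nu'|,|\nu''|\ge1$. Since $\nu_*\le1$, one of $\nu'_*$
and $\nu''_*$ is zero. The argument being the same for either factor, assume that
some nonzero component has $\nu'_*=0$, and choose such a component with $|\nu'|$
least. Write it as $\sum_ry_r\otimes y'_r$, with the $y'_r$ linearly independent.
By minimality, the component of $e_i\cdot z$ of bidegree
$(\nu'-\varepsilon_i,\nu'')$ is $\sum_r[e_i,y_r\}\otimes y'_r$. So all the $y_r$
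are singular, and they vanish by (ii). This contradiction shows that $z=0$. By
(\ref{shape}), $\kappa(\nu)\,x=0$.

Suppose that $x\ne0$. Every $f_i$ acts locally nilpotently on $N$, so (A) applies
to both $x$ and $v$. It gives $(\gamma,\alpha_i)\le0\le(\Lambda,\alpha_i)$ for all
$i\in I$. Using $\gamma=\sum_{i\in I}\nu_i\alpha_i-\nu_*\Lambda$ and
$\nu_*^2=\nu_*$, we find
\[
\kappa(\nu)=\sum_{i\in I}\nu_i
\Big((\gamma,\alpha_i)-\nu_*(\Lambda,\alpha_i)-(\alpha_i,\alpha_i)\Big)<0 ,
\]
since $|\nu|\ge2$ forces some $\nu_i>0$. This is again a contradiction. Hence
$x=0$ and $\hat x=0$, which proves (\ref{claim}).

The homogeneous components of a singular vector are singular. So (\ref{claim}),
with (ii) in length one, shows that the only singular vectors of $N$ are the
multiples of $v$. Any nonzero submodule of $W$ contains a nonzero singular vector,
obtained by applying the $e_i$ as long as possible, and hence contains $v$. This
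completes the proof of (B).

\bigskip\noindent{\bf IV. Integrable Highest Weight Modules}\medskip

We begin by constructing the irreducible module with highest weight
$\Lambda\in H^*$. Let $F$ be the free $R$ module on the symbols
$f_{i_1}\cdots f_{i_p}v$, of weights $\Lambda-\alpha_{i_1}-\dots-\alpha_{i_p}$.
Let $f_i$ act by left multiplication, and define $e_i$ recursively by
\[
e_iv=0,\qquad e_if_jw=(-1)^{[i][j]}f_je_iw+\delta_{ij}\qn{h_i}w .
\]
Then (\ref{rel}) holds on $F$. Let $K$ be the largest submodule with
$K_\Lambda=0$, and set $V_t(\Lambda)=F/K$.

The submodule $\{w:tw\in K\}$ also has no component of weight $\Lambda$, so it
equals $K$. Thus $V_t(\Lambda)$ is torsion free, and its weight spaces are free of
finite rank over $R$. By the maximality of $K$, every nonzero submodule of
$V_t(\Lambda)$ contains some $t^rv$. It follows that
\begin{equation}\label{nosing}
V_t(\Lambda)\mbox{ has no nonzero singular vector of weight other than }\Lambda .
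\end{equation}

We must check the Serre relations. In the notation of (\ref{um}), the relations
(\ref{rel}) alone imply, for $m\ge1$,
\begin{equation}\label{eu}
[e_i,u_m\}=c_m(-b)\,u_{m-1}k_i,\qquad [e_j,u_m\}=\lambda_m\,f_i^mk_j^{-1},
\end{equation}
where $\lambda_1=s_0q^b\qn{b}$ and $\lambda_{m+1}=s_0(1-s^mq^{2b+ma})\lambda_m$.
Indeed, (\ref{um}) gives
\begin{align*}
[e_i,u_{m+1}\}&=u_m\big(\qn{h_i-b-ma}-q^{b+ma}\qn{h_i}\big)
 +sf_i[e_i,u_m\}-s_mq^{b+ma}[e_i,u_m\}f_i,\\
[e_j,u_{m+1}\}&=s_0f_i[e_j,u_m\}-s_mq^{b+ma}[e_j,u_m\}f_i .
\end{align*}
In the first line, the first term is $\qn{-b-ma}u_mk_i$, and by induction the other
two add up to $s\,c_m(-b)u_mk_i$. This is the recursion (\ref{rankone}). The second
line gives $\lambda_1$ from $[e_j,u_0\}=\qn{h_j}$, and then $\lambda_{m+1}$ from
$k_j^{-1}f_i=q^bf_ik_j^{-1}$.

Since $2b=a_{ij}a$ and $s^{a_{ij}}=1$, both coefficients in (\ref{eu}) vanish at
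$m=1-a_{ij}$; for the first one use (\ref{zero}). Thus $u=u_{1-a_{ij}}$ has zero
graded commutator with every $e_l$, the cases $l\ne i,j$ being obvious. By
induction on $p$, the vector $uf_{i_1}\cdots f_{i_p}v$ is singular in
$V_t(\Lambda)$, and hence zero by (\ref{nosing}). Applying (\ref{omega}), we see
that $(\Ad e_i)^{1-a_{ij}}(e_j)$ has zero graded commutator with every $f_l$. It
annihilates $v$, so it too acts as zero.

Hence $V_t(\Lambda)$ is an irreducible highest weight $\Ut$ module. It is the only
one with highest weight $\Lambda$. Any other is a torsion free quotient $F/K'$, so
$K'\subset K$, and the submodule $K/K'$ contains no $t^rv$ and must vanish. The
same construction at $t=0$ gives the unique irreducible $g$ module $V(\Lambda)$
with highest weight $\Lambda$.

If $V_t(\Lambda)$ is integrable, then (\ref{dom}) holds by (A). Conversely, assume
(\ref{dom}), and let $m=2(\Lambda,\alpha_i)/(\alpha_i,\alpha_i)$. By
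(\ref{rankone}) and (\ref{zero}) the vector $f_i^{m+1}v$ is singular, so it
vanishes by (\ref{nosing}). Then (\ref{nil}) shows that $f_i$ is locally nilpotent
on $V_t(\Lambda)$. We have proved the first half of Zhang's theorem.\medskip

\noindent(C) {\em The conditions (\ref{dom}) are necessary and sufficient for
$V_t(\Lambda)$ to be integrable.}\medskip

Assume these conditions. Then $V_t(\Lambda)/tV_t(\Lambda)$ is an integrable highest
weight $g$ module. By (B) it is irreducible, so it is $V(\Lambda)$. Lifting a basis
of each weight space, we identify $V_t(\Lambda)_\mu$ with $V(\Lambda)_\mu[[t]]$,
and the completion of $V_t(\Lambda)$ with $V(\Lambda)[[t]]$. Modulo $t$, each
element of $\Ut$ acts as its image in $U(g)$. In other words, $V_t(\Lambda)$ is a
deformation of $V(\Lambda)$. On the other hand, (A) shows that the highest weight
of every integrable $V(\Lambda)$ satisfies (\ref{dom}). This gives the second half
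of the theorem.\medskip

\noindent(D) {\em Reduction modulo $t$ is a bijection between the isomorphism
classes of irreducible integrable highest weight modules of $\Ut$ and those of
$g(A,\Theta)$. It preserves highest weights and all weight multiplicities, and
each $V_t(\Lambda)$ satisfying (\ref{dom}) is a deformation of
$V(\Lambda)$.}\medskip

In particular, Kac's formula \cite{Kac} for the character of $V(\Lambda)$ gives
that of $V_t(\Lambda)$. The lowest weight version of the theorem follows by applying
(\ref{omega}). In \cite{Zhang}, deformations are described through an isomorphism
of $R$ modules $\Ut\cong U(g)[[t]]$, which is quoted there without proof. We have
not needed it, and (D) takes the form given there once such an isomorphism is
chosen.

It remains to identify $g$ with the superalgebra of \cite{Kac}. The latter is the
quotient of the superalgebra with relations (\ref{rel}), at $t=0$, by its largest
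ideal meeting $H$ trivially. Now $H$ embeds in $g$, because $h_\gamma$ acts on
$v\in V(\Lambda)$ by $(\gamma,\Lambda)$ and $\Lambda$ is arbitrary. Also
$g=n_-\oplus H\oplus n_+$, where $n_+$ is generated by the $e_i$. An ideal of $g$
meeting $H$ trivially is a sum of weight spaces. If it met $n_-$ nontrivially, a
nonzero homogeneous element of least length in the intersection would be singular.
This is excluded by (B), applied with the trivial module $W$. By (\ref{omega}) the
ideal meets $n_+$ trivially too, so it is zero. Thus the two definitions agree,
which is the Gabber--Kac theorem for these superalgebras.

\end{document}
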